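\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\swapnumbers
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{lem*}{Lemma}
\newtheorem*{prop*}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn*}{Definition}
\newtheorem*{quest*}{Question}
\theoremstyle{remark}
\newtheorem*{rem*}{Remarks}

\newenvironment{num}{\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}\begin{enumerate}}{\end{enumerate}}
\newenvironment{conds}{\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}\begin{enumerate}}{\end{enumerate}}

\newcommand{\real}{\mathbb{R}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\mset}[1]{\{\,#1\,\}}
\newcommand{\ol}{\overline}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\gm}{\gamma}
\newcommand{\tht}{\theta}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Cocycles, weak order and polytopality of quotient fans}
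\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If the chambers of a real hyperplane arrangement form a lattice in weak order, then each congruence of that lattice determines a complete fan. The question of whether this quotient fan is always the normal fan of a polytope goes back to Reading. This paper answers it in the negative, with an arrangement of six planes; no arrangement of fewer hyperplanes gives a counterexample. An arrangement of nine planes shows further that polytopality is not determined by the oriented matroid and the congruence. The answer is shown to be positive for every semidistributive lattice of regions of rank three, hence for every simplicial arrangement of rank three, and for supersolvable arrangements of any rank with a canonical base chamber. Neither positive result assumes congruence uniformity. The proofs treat a polytope as a vector valued cocycle on the groupoid of chambers.
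\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Introduction to the problem}
The reflecting hyperplanes of a finite Coxeter group cut space into chambers. If one chamber is fixed, and the chambers are ordered by inclusion of the sets of hyperplanes which separate them from it, the result is the weak order of the group. It is a lattice, and many familiar lattices are quotients of it. For the symmetric group $S_n$, the chambers correspond to the orderings of $n$ coordinates and form the normal fan of the permutahedron. Identifying two permutations when they produce the same binary search tree gives the Tamari lattice. Merging the corresponding chambers gives the normal fan of an associahedron \cite{Lo}.

The same partial order is defined for any finite central real arrangement with a base chamber \cite{Ed}. When it is a lattice $L$, it is called a lattice of regions. This happens, for instance, for simplicial arrangements, and for supersolvable arrangements with a canonical base chamber \cite{BEZ}. Reading \cite{Re05} proved that for any congruence $\Theta$ of $L$, merging the chambers in each class produces a complete fan $\CF_\Theta$, and he pointed out that his proof does not tell when $\CF_\Theta$ is the normal fan of a polytope. Whether it always is has been recorded as an open question in \cite[Remark 13]{PS} and in \cite{PSZ}.

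Polytopes have been constructed for the Cambrian congruences of finite Coxeter groups by Hohlweg, Lange and Thomas \cite{HLT}, for all congruences in type $A$ by Pilaud and Santos \cite{PS}, for all congruences in type $B$ and in the dihedral types by Padrol, Pilaud and Ritter \cite{PPR}, and for the graphical arrangements of skeletal digraphs by Pilaud \cite{Pil}. The lattices $L$ in all these cases are congruence uniform, and \cite[Conjecture 143]{PPR} predicts polytopality under that hypothesis. Many lattices of regions do not satisfy it. They include those of various simplicial arrangements of rank three \cite{Re03}, \cite{CEL} and those of various supersolvable arrangements \cite{Pil}.

The present paper concerns the question without that hypothesis. Its first result is that \emph{the answer is no}. For the six planes
\[
\tht_1=0,\quad \tht_2=0,\quad \tht_3=0,\quad 2\tht_1+\tht_3=0,\quad \tht_1+\tht_2+\tht_3=0,\quad 2\tht_1+\tht_2+\tht_3=0
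\]
with the positive orthant as base chamber, there is a congruence whose fan is not polytopal (Theorem \ref{ss5.2}). Six hyperplanes are necessary for this (Proposition \ref{ss6.1}). The second result is that \emph{no combinatorial criterion for polytopality exists}. There are two arrangements of nine planes with the same oriented matroid, and a congruence of their common lattice of regions whose fan is polytopal for one arrangement but not for the other (Theorem \ref{ss5.3}).

The other two results are positive. All quotient fans are polytopal if \emph{the rank is three and $L$ is semidistributive} (Theorem \ref{ss3.4}). This covers every simplicial arrangement of rank three, with any base chamber. All quotient fans are also polytopal if \emph{the arrangement is supersolvable, of any rank, and the base chamber is canonical} (Theorem \ref{ss4.5}). This contains the results in types $A$ and $B$, and it requires no semidistributivity. The counterexamples are not semidistributive, so they do not contradict the conjecture of \cite{PPR}. Whether Theorem \ref{ss3.4} holds in rank greater than three is not decided here.

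The point of view resembles that of Dyer's work on rootoids \cite{Dy}. There an arrangement is described by a cocycle on the groupoid of its chambers, global properties of weak order are tested on joins of pairs of generators, and the essential axiom besides the existence of meets is the join orthogonality property (JOP). Here the cocycle is allowed to take values in the span of the roots, so that it records the edge lengths of a polytope. The congruence enters only through conditions in rank two. In rank three, the required cocycle is obtained from a random walk on the walls of the arrangement. The JOP ensures that, for a simplicial arrangement, the roots at which the walk can stop are linearly independent. The counterexamples exploit the failure of this independence.

Several other ingredients are due to earlier authors. The description of polytopes by balanced edge lengths is classical; see \cite{McM}. The conditions in \ref{ss2.3} and the argument in \ref{ss2.4} belong to Reading's theory of shards \cite{Re03}, \cite{Re16}. The strategy of adding one summand for each wall to be kept is that of \cite{PPR}, and the use of large multiples to absorb errors of sign is in the spirit of \cite{PS}. The nine planes are modelled on the well known non-regular triangulation of two nested triangles \cite{DRS}.

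\subsection*{Introduction to this paper}
Section \ref{s1} fixes notation and states the facts which are quoted from the literature. Section \ref{s2} restates polytopality as the existence of a non-negative balanced weight with prescribed support, and derives the consequence of semidistributivity which is needed later. Section \ref{s3} treats rank three. Section \ref{s4} treats supersolvable arrangements, by an induction which is independent of Section \ref{s3}. Section \ref{s5} contains the two counterexamples; it uses only Section \ref{s1} and \ref{ss2.1}, \ref{ss2.2}, \ref{ss3.1}. A short Section \ref{s6} shows that the first counterexample is as small as possible.

\section{Background and notation}\label{s1}

\subsection{Lattices}\label{ss1.1}
All lattices are finite, and $x\lessdot y$ means that $y$ covers $x$. A \emph{congruence} is an equivalence relation $\equiv$ compatible with meets and joins. Its classes are intervals. The equivalence relation generated by a family of congruences is again a congruence. A lattice is \emph{semidistributive} if
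\[
x\vee w=y\vee w\ \Longrightarrow\ (x\wedge y)\vee w=x\vee w
\]
holds together with its dual. Congruence uniform lattices are semidistributive; see \cite{Re16}. The following simple way of producing congruences will be used in the examples.

\begin{lem*}
Let $x\lessdot y$ in a lattice. Suppose that $w>x$ implies $w\geq y$, and that $w<y$ implies $w\leq x$. Then the equivalence relation whose only non-trivial class is $\set{x,y}$ is a congruence.
\end{lem*}

\begin{proof}
If $w\leq x$, then $x\vee w=x$ and $y\vee w=y$. Otherwise $x\vee w>x$, so $x\vee w\geq y$ and $x\vee w=y\vee w$. Meets are handled dually.
\end{proof}

\subsection{Arrangements}\label{ss1.2}
Let $V$ be a real vector space of finite dimension $n$, called the \emph{rank}. Elements of $V$ are regarded as linear functions on $V^*$. Let $\Phi_+$ be a finite spanning set of pairwise non-proportional vectors of $V$, called \emph{roots}, and let $z\in V^*$ satisfy $\al(z)>0$ for all $\al\in\Phi_+$. Every essential central arrangement with a base chamber arises as the set of hyperplanes $H_\al:=\mset{\tht\in V^*\mid \al(\tht)=0}$ for such data, the base chamber being the one which contains $z$. Roots may be rescaled by positive factors whenever this is convenient.

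The hyperplanes partition $V^*$ into relatively open convex cones. Those of codimension $0$, $1$ and $2$ are called \emph{chambers}, \emph{walls} and \emph{ridges}. A wall $E$ lies in exactly one hyperplane, whose root is denoted $\al_E$. A wall is said to be \emph{at} a ridge if its closure contains that ridge. By considering generic line segments, one obtains the following fact, which is used several times.
\begin{enumerate}
\item[($*$)] If $C$ is a convex, relatively open subset of $H_\al$ which is a union of cones of the partition, then any two walls in $C$ are joined by a sequence of walls in $C$ in which consecutive terms are at a common ridge in $C$.
\end{enumerate}

\subsection{Weak order}\label{ss1.3}
For a chamber $x$, put $\Phi_x:=\mset{\al\in\Phi_+\mid \al<0\text{ on }x}$. The \emph{weak order} $L$ is the set of chambers, ordered by inclusion of the sets $\Phi_x$. Its covers correspond to the walls \cite{Ed}: if $x\lessdot y$, then $x$ and $y$ are adjacent along a wall $E$ and $\Phi_y=\Phi_x\cup\set{\al_E}$. The map $x\mapsto -x$ reverses the order. A root $\al$ is \emph{simple} if $H_\al$ contains a wall of the base chamber. The simple roots span the extreme rays of the cone generated by $\Phi_+$. The following results of Bj\"orner, Edelman and Ziegler \cite[Section 3]{BEZ} are needed.
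\begin{num}
\item If $L$ is a lattice, then the simple roots form a basis of $V$.
\item If $n\leq 3$ and the simple roots form a basis of $V$, then $L$ is a lattice.
\item If the arrangement is simplicial, then $L$ is a lattice.
\end{num}

\subsection{Ridges}\label{ss1.4}
Let $f$ be a ridge. The roots which vanish on $f$ span a plane. List them in angular order as $\al_1,\ldots,\al_m$, where $m\geq2$. The roots $\al_1$ and $\al_m$ are called \emph{basic} at $f$. Each of the others is a combination of $\al_1$ and $\al_m$ with positive coefficients. Each $H_{\al_i}$ contains two walls at $f$.

The $2m$ chambers whose closures contain $f$ form an interval of $L$. It is the union of two chains
\begin{equation}\label{eq1.4.1}
x_0\lessdot x_1\lessdot\cdots\lessdot x_m,\qquad x_0=y_0\lessdot y_1\lessdot\cdots\lessdot y_m=x_m,
\end{equation}
which cross the hyperplanes in the orders $\al_1,\ldots,\al_m$ and $\al_m,\ldots,\al_1$ respectively. If $L$ is a lattice, then $x_i\wedge y_j=x_0$ and $x_i\vee y_j=x_m$ for $0<i,j<m$.

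\subsection{Quotient fans}\label{ss1.5}
Suppose that $L$ is a lattice and $\Theta$ is a congruence of it. For each class of $\Theta$, take the closure of the union of its chambers. By \cite{Re05}, these sets are the maximal cones of a complete fan $\CF_\Theta$, the \emph{quotient fan}. A wall is \emph{contracted} if the two chambers adjacent along it are congruent. The set of uncontracted walls is denoted $U_\Theta$.

The normal cone of a vertex $v$ of a polytope $P\subseteq V$ is taken to be the set of $\tht\in V^*$ whose minimum on $P$ is attained at $v$. A complete fan is \emph{polytopal} if its maximal cones are the normal cones of the vertices of some polytope.

\section{Cocycles and balanced weights}\label{s2}

\subsection{Balanced weights}\label{ss2.1}
As in \cite[6.11]{Dy}, consider the groupoid with the chambers as objects and one morphism between any two objects. Assigning to a morphism the set of hyperplanes separating its ends gives the cocycle which defines weak order. A cocycle of this groupoid with values in the trivial representation $V$ has the form $(x,y)\mapsto p(y)-p(x)$ for some function $p\colon L\to V$. The relevant ones are those whose value across each wall is a multiple of the root of that wall.

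\begin{defn*}
A \emph{weight} is a real valued function $b$ on the set of walls. It is \emph{balanced} if there is a function $p\colon L\to V$ such that
\begin{equation}\label{eq2.1.1}
p(y)-p(x)=b(E)\,\al_E
\end{equation}
for each cover $x\lessdot y$, where $E$ is the wall between $x$ and $y$. The \emph{support} of $b$ is the set of walls on which it is not zero.
\end{defn*}

The balanced weights form a vector space. The indicator function of the walls in one hyperplane $H_\al$ is balanced: take $p(x)=\al$ if $\al\in\Phi_x$, and $p(x)=0$ otherwise.

\subsection{A criterion for polytopality}\label{ss2.2}
The next fact is standard. A proof is included in order to fix the conventions.

\begin{prop*}
Let $L$ be a lattice and $\Theta$ be a congruence of $L$. Then $\CF_\Theta$ is polytopal if and only if there is a non-negative balanced weight with support $U_\Theta$.
\end{prop*}

\begin{proof}
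Suppose that $\CF_\Theta$ is the normal fan of $P$. Let $p(x)$ be the vertex whose normal cone contains the chamber $x$, so that $p(x)=p(y)$ if and only if $x\equiv y$. Let $x\lessdot y$ have wall $E$. Each $\tht\in E$ attains its minimum at both $p(x)$ and $p(y)$, so \eqref{eq2.1.1} holds for some scalar $b(E)$. Evaluation at a point of $x$ shows that $b(E)\geq0$. The support of $b$ is $U_\Theta$.

Conversely, let $b$ be such a weight, let $p$ satisfy \eqref{eq2.1.1}, and let $P$ be the convex hull of $p(L)$. Since the classes of $\Theta$ are intervals, $p$ is constant on them. Let $x,y$ be chambers and $\tht\in x$. A generic segment from $x$ to $y$ crosses walls $E_1,\ldots,E_r$ in distinct hyperplanes, and
\[
(p(y)-p(x))(\tht)=\sum_{i=1}^r b(E_i)\,|\al_{E_i}(\tht)|\geq 0 .
\]
Equality holds only if all $E_i$ are contracted, and then $x\equiv y$. Thus $p(x)$ is the unique point of $P$ at which $\tht$ is minimal, and $p(x)=p(y)$ if and only if $x\equiv y$. So the normal cone of $p(x)$ is the closure of the union of the chambers congruent to $x$.
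\end{proof}

\subsection{Admissible sets}\label{ss2.3}
The positive results use only the following rank two properties of a congruence.

\begin{defn*}
A set $U$ of walls is \emph{admissible} if the following conditions hold for each ridge $f$.
\begin{conds}
\item If $\al$ is basic at $f$, then $U$ contains both or neither of the two walls of $H_\al$ at $f$.
\item If $U$ contains a wall at $f$ whose root is not basic at $f$, then it contains the four walls at $f$ whose roots are basic.
\end{conds}
The set $\Phi_+$ is \emph{flexible} if every admissible set is the support of a non-negative balanced weight.
\end{defn*}

\begin{lem*}
If $L$ is a lattice, then $U_\Theta$ is admissible for every congruence $\Theta$. If in addition $\Phi_+$ is flexible, then every $\CF_\Theta$ is polytopal.
\end{lem*}

\begin{proof}
Use the notation of \eqref{eq1.4.1}. The walls with root $\al_1$ are those of $x_0\lessdot x_1$ and $y_{m-1}\lessdot y_m$. If $y_{m-1}\equiv y_m$, taking meets with $x_1$ gives $x_0\equiv x_1$. If $x_0\equiv x_1$, taking joins with $y_1$ gives $y_1\equiv y_m$, and then taking meets with $x_{m-1}$ gives $x_0\equiv x_{m-1}$. So if one wall at $f$ with root $\al_1$ is contracted, then all walls at $f$ with roots $\al_1,\ldots,\al_{m-1}$ are contracted. This and the symmetric statement for $\al_m$ give (i) and (ii). The last assertion follows from Proposition \ref{ss2.2}.
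\end{proof}

\subsection{Indecomposable roots}\label{ss2.4}
Call a root $\al$ \emph{indecomposable} if it is not a positive combination of two other roots. Equivalently, $\al$ is basic at every ridge in $H_\al$. In that case, by \ref{ss1.2}($*$), an admissible set contains either all the walls of $H_\al$ or none. Simple roots are indecomposable. The converse fails in general, but one has the following.

\begin{lem*}
If $L$ is a semidistributive lattice, then every indecomposable root is simple. In particular, the indecomposable roots are linearly independent.
\end{lem*}

\begin{proof}
Let $\al$ be indecomposable, and let $j\in L$ be minimal subject to $\al\in\Phi_j$. Then $j$ has a unique lower cover $j_*$, and the wall between them lies in $H_\al$. Call a cover $x\lessdot y$ with wall in $H_\al$ \emph{good} if $j_*\leq x$ and $j\leq y$.

Consider two walls of $H_\al$ at a common ridge. Since $\al$ is basic there, their covers may be named $x\lessdot y$ and $x'\lessdot y'$ so that $y\wedge x'=x$ and $y\vee x'=y'$. If the first is good, so is the second. Suppose that the second is good. Since $\al\notin\Phi_{x'}$, one has $j\not\leq x'$, so $j\vee x'=y'=y\vee x'$. Semidistributivity gives $(j\wedge y)\vee x'=y'$. As $j_*\leq x'$, it follows that $j\wedge y\not\leq j_*$. Hence $j\leq y$, and $j_*\leq y\wedge x'=x$. So the first cover is good.

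By \ref{ss1.2}($*$), all covers with wall in $H_\al$ are good. If $\al\in\Phi_w$, then any maximal chain from the base chamber to $w$ contains such a cover, so $j\leq w$. Therefore each root in $\Phi_j$ is non-positive on the whole half-space $\al\leq 0$. This forces $\Phi_j=\set{\al}$, so $\al$ is simple. The last assertion follows from \ref{ss1.3}(a).
\end{proof}

\subsection{The JOP}\label{ss2.5}
The following is known \cite{Re03}. The proof is given because it shows how the JOP enters.

\begin{lem*}
The weak order of a simplicial arrangement is semidistributive.
\end{lem*}

\begin{proof}
By \cite[Theorem 6.11]{Dy}, the arrangement defines a complete principal rootoid. By \cite[Proposition 4.5(b)]{Dy}, the JOP then has this consequence for the weak order $L_w$ based at any chamber $w$: if $x\wedge y=x'\wedge y=w$ in $L_w$, then $(x\vee x')\wedge y=w$ in $L_w$. Now the subposet $\mset{x\in L\mid x\geq w}$ is an interval of both $L$ and $L_w$, with the same order. So the same implication holds in $L$ for every $w$. This is one semidistributive law, and $x\mapsto -x$ transforms it into the other.
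\end{proof}

\section{Arrangements of rank three}\label{s3}

\subsection{Orientation of the walls}\label{ss3.1}
Let $n=3$ throughout this section. Ridges are then rays, and each wall is bounded by two of them. Fix a determinant function on $V^*$. Let $E$ be a wall at the ray $f=\real_{>0}\tht$. Since $z\notin H_{\al_E}$, the number $\det(z,\tht,\tht')$ has a constant non-zero sign for $\tht'\in E$. Say that $E$ \emph{starts} at $f$ if this sign is positive, and \emph{ends} at $f$ otherwise. Each wall starts at one of its rays and ends at the other, and the walls of each $H_\al$ form a directed cycle.

For a weight $b$ and a ray $f\subseteq H_\al$, define the \emph{jump} $\Delta_f(\al)$ to be the value of $b$ on the wall of $H_\al$ starting at $f$, minus its value on the wall of $H_\al$ ending at $f$. Put
\[
\partial b(f):=\sum_{\al\,:\,f\subseteq H_\al}\Delta_f(\al)\,\al .
\]
The jumps along any one plane add up to zero. Conversely, any numbers with sum zero attached to the rays of $H_\al$ are the jumps of a function on the walls of $H_\al$, to which an arbitrary constant may be added.

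\begin{lem*}
A weight $b$ is balanced if and only if $\partial b(f)=0$ for every ray $f$. In that case, both jumps are zero at any ray on which only two roots vanish.
\end{lem*}

\begin{proof}
The graph of chambers and walls is embedded in the $2$-sphere, with one face for each ray. So $b$ is balanced if and only if, for each $f$, the sum of the vectors $b(E)\al_E$ is the same along the two chains \eqref{eq1.4.1}. Let $f=\real_{>0}\tht$ and choose $\eta$ with $\det(z,\tht,\eta)>0$. For small $\ep>0$, the path $\tht+\ep(z\cos\phi+\eta\sin\phi)$, $0\leq\phi\leq\pi$, runs from $x_0$ to $x_m$ and crosses exactly the walls which start at $f$. Replacing $\eta$ by $-\eta$ gives those which end at $f$. Hence the difference of the two sums is $\pm\partial b(f)$. The last assertion holds since any two roots are linearly independent.
\end{proof}

\subsection{A random walk}\label{ss3.2}
Rescale the roots so that $\al(z)=1$ for all $\al$. Define a Markov chain on the set of walls, the \emph{forward walk}, as follows. Suppose that the current wall $E$ ends at $f$. Let $\al_1,\al_m$ be the basic roots at $f$, and write
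\[
\al_E=a\al_1+(1-a)\al_m,\qquad 0\leq a\leq1 .
\]
The walk moves to the wall of $H_{\al_1}$ starting at $f$ with probability $a$, and to the wall of $H_{\al_m}$ starting at $f$ with probability $1-a$. In particular, it stays in $H_{\al_E}$ if $\al_E$ is basic at $f$. If $T$ denotes the transition matrix, then
\begin{equation}\label{eq3.2.1}
\sum_{E'}T(E,E')\,\al_{E'}=\al_E .
\end{equation}
The \emph{backward walk} is defined by interchanging ``starts'' and ``ends''.

\begin{lem*}
Consider either of the two walks.
\begin{num}
\item If it begins in an admissible set, then it remains in that set.
\item The expected time until it reaches a wall with indecomposable root is finite.
\end{num}
\end{lem*}

\begin{proof}
Part (a) follows from \ref{ss2.3}(i)--(ii). Since there are finitely many walls, it is enough for (b) to show that the set $C$ of walls accessible from a given one contains a wall with indecomposable root. Let $\al$ be a vertex of the convex hull of $\mset{\al_E\mid E\in C}$. If $\al$ were decomposable, a walk from a wall of $C$ in $H_\al$ would follow $H_\al$ until it reached a ray at which $\al$ is not basic. Both basic roots at that ray would be roots of walls in $C$, and $\al$ would lie strictly between them. This contradicts the choice of $\al$.
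\end{proof}

\subsection{}\label{ss3.3}
The two walks are now combined to give a balanced weight.

\begin{prop*}
If $n=3$ and the indecomposable roots are linearly independent, then $\Phi_+$ is flexible.
\end{prop*}

\begin{proof}
Let $U$ be admissible and $E\in U$. It is enough to find a non-negative balanced weight which is positive on $E$ and zero outside $U$, since these weights can then be added. If $\al_E$ is indecomposable, take the indicator function of $H_{\al_E}$. Assume that it is decomposable.

Run the forward walk from $E$, and stop it at the first wall with indecomposable root. Let $\lambda^+(E')$ be the probability that it stops at $E'$. Let $g^+(E')$ be the expected number of visits to $E'$ strictly before it stops, the initial position included. By Lemma \ref{ss3.2}, $g^+$ is finite, and $g^+$ and $\lambda^+$ vanish outside $U$. Writing $1_E$ for the indicator function of $\set{E}$, one has
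\[
g^+(E')+\lambda^+(E')=1_E(E')+\sum_{E''}g^+(E'')\,T(E'',E').
\]
Multiply this by $\al_{E'}$ and sum over the walls $E'$ starting at a ray $f$. By \eqref{eq3.2.1}, the result is
\[
\partial g^+(f)=\sum_{E'\text{ starts at }f}\bigl(1_E(E')-\lambda^+(E')\bigr)\al_{E'} .
\]
The backward walk from $E$ gives functions $g^-$ and $\lambda^-$ with
\[
\partial g^-(f)=-\sum_{E'\text{ ends at }f}\bigl(1_E(E')-\lambda^-(E')\bigr)\al_{E'} .
\]
Put $g:=g^++g^--1_E$. Then $g\geq 1_E$, $g$ vanishes outside $U$, and
\begin{equation}\label{eq3.3.1}
\partial g(f)=\sum_{E'\text{ ends at }f}\lambda^-(E')\al_{E'}-\sum_{E'\text{ starts at }f}\lambda^+(E')\al_{E'}=\sum_\sigma r_\sigma(f)\,\sigma .
\end{equation}
Here $\sigma$ runs over the indecomposable roots, and $r_\sigma(f)$ collects the terms with $\al_{E'}=\sigma$. It is zero unless $f\subseteq H_\sigma$.

One has $\sum_f\partial g(f)=0$, because each wall starts once and ends once. Since the roots $\sigma$ are linearly independent, it follows that $\sum_f r_\sigma(f)=0$ for each $\sigma$. Hence there is a non-negative weight $k_\sigma$, supported in $H_\sigma$, with jump $-r_\sigma(f)$ at each ray $f\subseteq H_\sigma$. If $r_\sigma$ is identically zero, take $k_\sigma=0$. If it is not, then some wall of $H_\sigma$ lies in $U$, so all of them do. Thus $b:=g+\sum_\sigma k_\sigma$ is non-negative, positive on $E$ and zero outside $U$. It is balanced by \eqref{eq3.3.1} and Lemma \ref{ss3.1}.
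\end{proof}

\subsection{Quotient fans in rank three}\label{ss3.4}
This gives the first positive result.

\begin{thm*}
Suppose that the rank is three and $L$ is a semidistributive lattice. Then $\CF_\Theta$ is polytopal for every congruence $\Theta$ of $L$. In particular, this holds for every simplicial arrangement of rank three and every choice of base chamber.
\end{thm*}

\begin{proof}
By Lemma \ref{ss2.4} and Proposition \ref{ss3.3}, $\Phi_+$ is flexible. Apply Lemma \ref{ss2.3}, and for the last assertion Lemma \ref{ss2.5}.
\end{proof}

\begin{rem*}
Among semidistributive lattices of regions, the congruence uniform ones are those in which the forcing relation between shards has no cycles \cite{Re16}. The proof above makes no induction along that relation. The walk may return to a wall any number of times, and Lemma \ref{ss3.2}(b) shows that the resulting series converge.
\end{rem*}

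\section{Supersolvable arrangements}\label{s4}

\subsection{Modular hyperplanes}\label{ss4.1}
The rank is now arbitrary. Let $V'\subseteq V$ be a subspace of codimension one which is spanned by $\Phi'_+:=\Phi_+\cap V'$. Call $V'$ a \emph{modular support} of $\Phi_+$ if the following hold.
\begin{conds}
\item The roots outside $V'$ all lie on one side of $V'$.
\item The span of any two distinct roots outside $V'$ contains a root in $V'$.
\end{conds}
An arrangement is \emph{supersolvable with canonical base chamber} if there is a complete flag $0=V_0\subseteq V_1\subseteq\cdots\subseteq V_n=V$ in which each $V_{i-1}$ is a modular support of $\Phi_+\cap V_i$. This restates the description in \cite[Section 4]{BEZ}: condition (ii) at each step characterizes supersolvability, and (i) says that the base chamber is at one end of its fibre. It is proved there that every supersolvable arrangement has such base chambers, and that $L$ is then a lattice.

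In \ref{ss4.1}--\ref{ss4.4}, fix a modular support $V'$. Choose $t\in V^*$ which vanishes on $V'$ and is positive on the other roots. Rescale those roots to take the value $1$ at $t$. By (ii), the difference of any two of them is a non-zero multiple of a root in $\Phi'_+$. So they may be listed as $\gm_1,\ldots,\gm_k$ with $\gm_1(z)<\cdots<\gm_k(z)$, and then $\gm_j-\gm_i$ is a \emph{positive} multiple of a root in $\Phi'_+$ for $i<j$. This has the following consequence.
\begin{enumerate}
\item[($*$)] If some $\gm_i$ vanishes on a ridge $f$, then exactly one root $\al\in\Phi'_+$ vanishes on $f$. The basic roots at $f$ are $\al$ and the root $\gm_l$ of least index which vanishes on $f$.
\end{enumerate}

Restriction $V^*\to (V')^*$ has kernel $\real t$. It maps each chamber $x$ of $\Phi_+$ onto a chamber $\ol x$ of $\Phi'_+$. Over any one chamber or wall of $\Phi'_+$, the relative order of the values of $\gm_1,\ldots,\gm_k$ is constant, and over a chamber these values are distinct. Call a wall of $\Phi_+$ \emph{vertical} if its root is in $\Phi'_+$, and \emph{horizontal} otherwise. Fix an admissible set $U$.

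\subsection{Vertical walls}\label{ss4.2}
Each vertical wall lies over a wall of $\Phi'_+$.

\begin{lem*}
\begin{num}
\item The vertical walls over a given wall of $\Phi'_+$ are either all in $U$ or all outside $U$.
\item If $\Phi'_+$ is flexible, then there is a non-negative balanced weight $b_0$ whose support is the set of vertical walls in $U$.
\end{num}
\end{lem*}

\begin{proof}
The preimage of a wall of $\Phi'_+$ with root $\al$ is a convex, relatively open subset of $H_\al$. Some $\gm_i$ vanishes on each ridge in it, so $\al$ is basic at these ridges by \ref{ss4.1}($*$). Now (a) follows from \ref{ss1.2}($*$) and \ref{ss2.3}(i).

Let $U'$ be the set of walls of $\Phi'_+$ lying under walls of $U$. Over each ridge of $\Phi'_+$ there is a ridge of $\Phi_+$ on which exactly the same roots vanish, as one sees by moving far in the direction $t$. Hence $U'$ is admissible. Choose a non-negative balanced weight with support $U'$, and a corresponding function $p'$ as in \eqref{eq2.1.1}. Then $x\mapsto p'(\ol x)$ defines the required weight $b_0$.
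\end{proof}

\subsection{Horizontal walls}\label{ss4.3}
Fix a horizontal wall $E\in U$, with root $\gm_j$. For $l<j$, let $\ep_l\in\set{\pm1}$ be the sign of $\gm_l$ on $E$. For $i\leq j$, put
\[
C_i:=\mset{\tht\in H_{\gm_i}\mid \ep_l\gm_l(\tht)>0\text{ for all }l<i}.
\]
By \ref{ss4.1}($*$), $\gm_i$ is basic at each ridge in $C_i$. So, by \ref{ss1.2}($*$), the walls in $C_i$ are either all in $U$ or all outside $U$. Let $J$ be the set of $i\leq j$ such that $C_i$ is non-empty and its walls are in $U$. Then $j\in J$, since $E\subseteq C_j$.

\begin{lem*}
For $m\in J$, one has
\[
C_m=\mset{\tht\in H_{\gm_m}\mid \ep_l\gm_l(\tht)>0\text{ for all }l\in J\text{ with }l<m}.
\]
\end{lem*}

\begin{proof}
The non-empty open polyhedral cone $C_m$ of $H_{\gm_m}$ is the intersection of the open half-spaces defined by its facets. Let $F$ be a facet, and let $f$ be a ridge contained in $F$. Let $l$ be the least index such that $\gm_l$ vanishes on $f$. Then $l<m$, and the half-space defined by $F$ is $\ep_l\gm_l>0$. It remains to show that $l\in J$.

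By \ref{ss4.1}($*$), $\gm_l$ is basic at $f$ and $\gm_m$ is not. One wall of $C_m$ is at $f$, and it belongs to $U$. By \ref{ss2.3}(ii), the walls of $H_{\gm_l}$ at $f$ belong to $U$. For $l'<l$, the function $\ep_{l'}\gm_{l'}$ is non-negative on $F$ and does not vanish on $f$, so it is positive on $f$. Hence $f\subseteq C_l$, and the walls of $H_{\gm_l}$ at $f$ lie in $C_l$. Thus $l\in J$.
\end{proof}

\subsection{A continuous section}\label{ss4.4}
The next step extends $E$ to a hypersurface made of walls in $U$, which meets each line parallel to $t$ once.

\begin{lem*}
There is a balanced weight $b_E$ which vanishes outside $U$, takes only the values $0$ and $1$ on horizontal walls, and satisfies $b_E(E)=1$.
\end{lem*}

\begin{proof}
List $J$ as $j=i_0>i_1>\cdots>i_r$. Define continuous functions on $V^*$ by $h_0:=\gm_j$ and
\[
h_q:=\begin{cases}\min(h_{q-1},\gm_{i_q})&\text{if }\ep_{i_q}=1,\\ \max(h_{q-1},\gm_{i_q})&\text{if }\ep_{i_q}=-1,\end{cases}
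\qquad 1\leq q\leq r .
\]
Put $h:=h_r$. Over a chamber $\ol x$ of $\Phi'_+$, the function $h$ coincides with $\gm_m$ for a unique index $m=m(\ol x)\in J$. The zero set of $h$ over $\ol x$ is a single wall $E(\ol x)\subseteq H_{\gm_m}$. On $E$, all the $h_q$ equal $\gm_j$, so $E$ is one of the walls $E(\ol x)$.

We claim that $E(\ol x)\in U$ for all $\ol x$. Write $m(\ol x)=m=i_q$. At each step of the recursion, the function over $\ol x$ is either unchanged or replaced by a root of smaller index than any used before. Therefore $h_q=h_{q+1}=\cdots=h_r=\gm_m$ over $\ol x$. This means that $\ep_l(\gm_l-\gm_m)>0$ over $\ol x$ for all $l\in J$ with $l<m$. By Lemma \ref{ss4.3}, $E(\ol x)\subseteq C_m$, which proves the claim.

The function $h$ has constant non-zero sign on each chamber $x$ of $\Phi_+$. Define
\[
p(x):=\begin{cases}\gm_{m(\ol x)}&\text{if }h<0\text{ on }x,\\ 0&\text{if }h>0\text{ on }x.\end{cases}
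\]
Let $x\lessdot y$ have wall $G$. If $G$ is horizontal, then $\ol x=\ol y$. In this case $p(y)-p(x)$ equals $\al_G$ if $G=E(\ol x)$, and equals $0$ otherwise.

Suppose that $G$ is vertical, and put $m:=m(\ol x)$, $m':=m(\ol y)$. By continuity, $\gm_m=h=\gm_{m'}$ on $G$. Hence $\gm_m-\gm_{m'}$ is a multiple of $\al_G$. Also $\gm_m$ does not vanish on $G$, so $h$ has the same sign on $x$ and $y$. It follows that $p(y)-p(x)$ is a multiple of $\al_G$, and that it is zero if $m=m'$. Assume that $m\neq m'$. The zero set of $h$ over the wall between $\ol x$ and $\ol y$ is a ridge $f$, and both $E(\ol x)$ and $E(\ol y)$ are at $f$. They belong to $U$, and the one whose root has the larger index is not basic at $f$. By \ref{ss2.3}(ii) and \ref{ss4.1}($*$), the walls of $H_{\al_G}$ at $f$ belong to $U$. By Lemma \ref{ss4.2}(a), $G\in U$.

Thus \eqref{eq2.1.1} defines a balanced weight $b_E$ with the stated properties.
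\end{proof}

\subsection{Quotient fans of supersolvable arrangements}\label{ss4.5}
The second positive result now follows by induction.

\begin{thm*}
\begin{num}
\item If $V'$ is a modular support of $\Phi_+$ and $\Phi_+\cap V'$ is flexible, then $\Phi_+$ is flexible.
\item For a supersolvable arrangement with canonical base chamber, $\CF_\Theta$ is polytopal for every congruence $\Theta$ of $L$.
\end{num}
\end{thm*}

\begin{proof}
Let $U$ be admissible. The sum $b$ of the weights $b_E$, over all horizontal $E\in U$, is balanced, vanishes outside $U$ and is positive on the horizontal walls in $U$. Let $b_0$ be as in Lemma \ref{ss4.2}. For large $c$, the weight $b+cb_0$ is non-negative with support $U$. This proves (a). In rank zero there are no walls, so (b) follows from (a) and Lemma \ref{ss2.3} by induction along the flag.
\end{proof}

\begin{rem*}
(1) The Coxeter arrangements of types $A$ and $B$ are supersolvable, and all their chambers are canonical. So (b) includes the existence of the polytopes of \cite{PS} and \cite{PPR}. It also applies to the quotients whose Hamilton paths are studied in \cite{BCMMM}.

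(2) By (a) and Section \ref{s3}, one may start the induction from any arrangement of rank three with semidistributive weak order.
\end{rem*}

\section{Examples of non-polytopal quotient fans}\label{s5}

\subsection{Removing a pair of walls}\label{ss5.1}
In this section, $V$ has a basis $e_1,e_2,e_3$ consisting of roots, and all roots have non-negative coordinates. By \ref{ss1.3}(b), $L$ is a lattice. Write $\tht_i:=e_i(\tht)$, and use the determinant in these coordinates in \ref{ss3.1}. Let $(i,j,k)$ be a cyclic permutation of $(1,2,3)$. Consider a root $\bt\neq e_i,e_j$ with the following properties.
\begin{conds}
\item The only roots in the span of $e_i$ and $e_j$ are $e_i$ and $e_j$.
\item For each root $\al\neq e_i,e_j$, one has $\bt\in\real_{>0}\al+\real_{\geq0}e_i+\real_{\geq0}e_j$.
\item There are exactly two linearly dependent triples of roots containing $\bt$, and their relations have the form
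\[
\bt=u\gm+u'e_j=v\delta+v'e_i,\qquad u,u',v,v'>0 .
\]
\end{conds}
Put $E_\bt:=\mset{\tht\in H_\bt\mid \tht_i<0,\ \tht_j<0}$.

\begin{lem*}
\begin{num}
\item The sets $E_\bt$ and $-E_\bt$ are walls. The cover corresponding to either of them satisfies the hypothesis of Lemma \ref{ss1.1}.
\item Let $b$ be a balanced weight whose zeros in $H_\bt$ are exactly $\pm E_\bt$, and which is positive on the other walls of $H_\bt$. Then there is $c>0$ with the following property. Summed over the two rays of $H_\bt\cap H_{e_j}$, the jumps of $b$ along $H_\gm$ and $H_{e_j}$ are $uc$ and $u'c$. Summed over the two rays of $H_\bt\cap H_{e_i}$, the jumps along $H_\delta$ and $H_{e_i}$ are $-vc$ and $-v'c$.
\end{num}
\end{lem*}

\begin{proof}
By (i), the coefficient $\bt_k$ of $e_k$ in $\bt$ is positive. By (ii), if $\tht_i<0$, $\tht_j<0$ and $\bt(\tht)\geq0$, then every root other than $e_i,e_j,\bt$ is positive at $\tht$. Hence $E_\bt$ is a wall, and its cover $x\lessdot y$ has $\Phi_x=\set{e_i,e_j}$ and $\Phi_y=\set{e_i,e_j,\bt}$. For the same reason, $w>x$ implies $\bt\in\Phi_w$, so $w\geq y$. Suppose that $w\leq y$ and $\bt\in\Phi_w$. Then $\gm$ and $\delta$ are positive on $w$, so (iii) shows that $e_i,e_j\in\Phi_w$ and $w=y$. Therefore $w<y$ implies $w\leq x$. This proves (a) for $E_\bt$, and the map $w\mapsto-w$ gives it for $-E_\bt$.

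For (b), use $(\tht_i,\tht_j)$ as coordinates on $H_\bt$. For $\tht,\tht'\in H_\bt$, one has
\[
\det(z,\tht,\tht')=\frac{\bt(z)}{\bt_k}\,(\tht_i\tht'_j-\tht_j\tht'_i),
\]
so the walls of $H_\bt$ are directed anticlockwise. By (iii) and Lemma \ref{ss3.1}, $b$ is constant on the walls in each open quadrant. It is zero on the first and third quadrants. Let $c>0$ be the sum of its values on the second and fourth. Each of these two quadrants starts on the line $\tht_i=0$ and ends on the line $\tht_j=0$. So the jumps along $H_\bt$ add up to $-c$ on the line $\tht_j=0$, and to $c$ on the line $\tht_i=0$. The roots vanishing on these lines are $\bt,\gm,e_j$ and $\bt,\delta,e_i$ respectively. Now (b) follows from $\partial b=0$ and (iii).
\end{proof}

\subsection{Six planes}\label{ss5.2}
Let $\Phi_+$ consist of $e_1,e_2,e_3$ and
\[
\gm:=2e_1+e_3,\qquad \delta:=e_1+e_2+e_3,\qquad \bt:=2e_1+e_2+e_3=\gm+e_2=\delta+e_1 .
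\]
The dependent triples are $\set{e_1,e_3,\gm}$, $\set{e_2,\gm,\bt}$ and $\set{e_1,\delta,\bt}$. Conditions \ref{ss5.1}(i)--(iii) hold for $\bt$ with $(i,j)=(1,2)$. By Lemmas \ref{ss5.1}(a) and \ref{ss1.1}, there is a congruence $\Theta$ of $L$ whose contracted walls are exactly $\pm E_\bt$. Its non-trivial classes, written in terms of the sets $\Phi_x$, are
\[
\bigl\{\set{e_1,e_2},\ \set{e_1,e_2,\bt}\bigr\}\qquad\text{and}\qquad\bigl\{\set{e_3,\gm,\delta},\ \set{e_3,\gm,\delta,\bt}\bigr\}.
\]

\begin{thm*}
The fan $\CF_\Theta$ is not polytopal. In every rank $n\geq3$, there is a lattice of regions with a non-polytopal quotient fan.
\end{thm*}

\begin{proof}
Suppose that $b$ is a non-negative balanced weight with support $U_\Theta$. The root $\delta$ belongs to only one dependent triple. So, by Lemma \ref{ss3.1}, $b$ has no jump along $H_\delta$ except at the two rays of $H_\bt\cap H_{e_1}$. By Lemma \ref{ss5.1}(b), the jumps at those rays add up to $-c\neq0$. This is impossible, since the jumps along a plane add up to zero. By Proposition \ref{ss2.2}, $\CF_\Theta$ is not polytopal.

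For $n>3$, adjoin further basis vectors $e_4,\ldots,e_n$ as roots. The weak order becomes the product of $L$ with a Boolean lattice. Take the product of $\Theta$ with the equality relation. A weight as in Proposition \ref{ss2.2} for this congruence would restrict, on the region where $\tht_4,\ldots,\tht_n>0$, to one for $\Theta$.
\end{proof}

\begin{rem*}
The obstruction can be pictured on a putative polytope. Its edges parallel to $\delta$ would form a closed belt of parallelograms and two pentagons. Going round the belt, these edges would become shorter across each pentagon and keep their length across each parallelogram. The root $\delta$ is indecomposable but not simple, which is what Lemma \ref{ss2.4} excludes in the semidistributive case.
\end{rem*}

\subsection{Nine planes}\label{ss5.3}
For a vector $o=o_1e_1+o_2e_2+o_3e_3$ with positive coordinates, consider the nine roots
\[
e_i,\qquad \gm_i:=o+e_i,\qquad \bt_{ij}:=o+e_i+e_j,
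\]
where $1\leq i\leq3$ and $(i,j)\in\set{(1,2),(2,3),(3,1)}$. The six triples $\set{\gm_i,e_j,\bt_{ij}}$ and $\set{\gm_j,e_i,\bt_{ij}}$ are dependent.

For generic $o$, there are no other dependent triples. To see this, lift $e_i$ to $(e_i,0)\in V\oplus\real$, and lift $o+w$ to $(w,1)$. The roots are the images of these lifts under the projection with kernel spanned by $(-o,1)$. So the determinant of three roots, which is a polynomial in $o$, vanishes identically only if their lifts are dependent. Projectively, the lifts are six vertices of the unit cube and the three points at infinity on the coordinate axes. Three of these are collinear only if they are the two ends of an edge of the cube and the point at infinity on that edge. This gives exactly the six triples above.

Fix a generic $o$. For real $s$, put $u:=1+s/o_1$, and let $\Phi_+(s)$ be obtained by replacing $\gm_3$ and $\bt_{23}$ by
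\[
\gm_3:=o+e_3+se_1,\qquad \bt_{23}:=(o_1+s)e_1+u(o_2+1)e_2+(o_3+1)e_3 .
\]
Then $\Phi_+(0)$ is the original set, and for all $s$ one has
\begin{equation}\label{eq5.3.1}
\begin{aligned}
\bt_{12}&=\gm_1+e_2=\gm_2+e_1,\\
\bt_{23}&=u\gm_2+(o_3+1-uo_3)e_3=\gm_3+(uo_2+u-o_2)e_2,\\
\bt_{31}&=\gm_3+(1-s)e_1=\gm_1+e_3 .
\end{aligned}
\end{equation}
So the six triples remain dependent. For small $|s|$, the other determinants keep their signs. Hence $\Phi_+(s)$ has the same oriented matroid as $\Phi_+(0)$, and in particular the same lattice $L$.

Each $\bt_{ij}$ satisfies \ref{ss5.1}(i)--(iii) when $s=0$. Indeed, (i) and (iii) have been checked, and (ii) is clear for $\al=e_k$. For the other roots $\al$, it holds because the $k$th coordinate of $\al$ is at least that of $\bt_{ij}$, while its other two coordinates are at most those of $\bt_{ij}$. The three conditions depend only on the oriented matroid, so they hold for small $|s|$. By Lemmas \ref{ss5.1}(a) and \ref{ss1.1}, there is a congruence $\Theta$ of $L$, independent of $s$, whose contracted walls are exactly the six walls $\pm E_{\bt_{ij}}$.

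\begin{thm*}
For small $|s|$, the quotient fan of $\Theta$ in the arrangement $\Phi_+(s)$ is polytopal if and only if $s=0$. Thus polytopality of a quotient fan is not determined by the oriented matroid, the base chamber and the congruence.
\end{thm*}

\begin{proof}
Suppose that $b$ is a non-negative balanced weight with support $U_\Theta$. Let $c_{ij}>0$ be the number given by Lemma \ref{ss5.1}(b) for $\bt_{ij}$. Each $\gm_i$ belongs to exactly two dependent triples. Adding up the jumps along $H_{\gm_1}$, $H_{\gm_2}$ and $H_{\gm_3}$, and using \eqref{eq5.3.1}, gives
\[
c_{12}-c_{31}=0,\qquad uc_{23}-c_{12}=0,\qquad c_{31}-c_{23}=0 .
\]
Hence $u=1$ and $s=0$.

Conversely, let $s=0$, so that all coefficients in \eqref{eq5.3.1} equal $1$. On each $H_{\bt_{ij}}$, define $b$ to be $0$ on $\pm E_{\bt_{ij}}$ and $1$ on the other walls. The equations $\partial b=0$ then prescribe the jumps along the remaining six planes. As in the proof of Lemma \ref{ss5.1}(b), the root $\bt_{ij}$ requires two jumps equal to $1$ along each of $H_{\gm_i}$ and $H_{e_j}$, and two jumps equal to $-1$ along each of $H_{\gm_j}$ and $H_{e_i}$. All other jumps are to be zero. On each of the six planes, the prescribed jumps therefore add up to zero, so they are the jumps of a positive function on its walls. The resulting weight is balanced by Lemma \ref{ss3.1}, and it is non-negative with support $U_\Theta$. Apply Proposition \ref{ss2.2}.
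\end{proof}

\section{Small arrangements}\label{s6}

\subsection{}\label{ss6.1}
The number of planes in \ref{ss5.2} cannot be reduced, even if the rank is allowed to change.

\begin{prop*}
If $L$ is a lattice and there are at most five roots, then $\CF_\Theta$ is polytopal for every congruence $\Theta$.
\end{prop*}

\begin{proof}
By Lemma \ref{ss2.3}, it is enough to show that $\Phi_+$ is flexible. For $n\leq2$ this follows from Theorem \ref{ss4.5}(a), since in rank two the line through a simple root is a modular support. For $n=3$ it follows from Proposition \ref{ss3.3} if the indecomposable roots are all simple.

In the remaining cases, by \ref{ss1.3}(a), there is at most one decomposable root $\bt$. If it exists, it is a positive combination $\bt=a\al+a'\al'$ of only one pair of other roots. For $n\geq4$, this is because the other roots are linearly independent. For $n=3$, two such pairs would be the diagonals of a convex quadrilateral in the plane $\mset{w\in V\mid w(z)=1}$, after rescaling. This is impossible, because one of the four roots other than $\bt$ lies in the triangle formed by the other three.

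Let $U$ be admissible and $E\in U$. If $\al_E$ is indecomposable, the indicator function of $H_{\al_E}$ is balanced and supported in $U$. If $\al_E=\bt$, name the roots so that $\al>0$ on $E$. By \ref{ss1.2}($*$) and admissibility, $U$ contains all walls in the half $\al>0$ of $H_\bt$, and all walls of $H_\al$ and $H_{\al'}$. Each chamber lies in the normal cone of a vertex of the triangle with vertices $0$, $a\al$, $\bt$. As in \ref{ss2.2}, this triangle gives a non-negative balanced weight. That weight is positive on $E$, and is supported on the walls just listed. Adding the weights obtained for all $E\in U$ completes the proof.
\end{proof}

\subsection{}\label{ss6.2}
The random walk of Section \ref{s3} uses the fact that the walls in a hyperplane are cyclically ordered, which is special to rank three. The counterexamples, on the other hand, use indecomposable roots which are not simple, and Lemma \ref{ss2.4} excludes these from semidistributive lattices of regions in every rank. This leaves the following.

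\begin{quest*}
Is $\Phi_+$ flexible whenever $L$ is a semidistributive lattice, in rank at least four and without the assumption of congruence uniformity?
\end{quest*}

\begin{thebibliography}{99}

\bibitem{BEZ} A. Bj\"orner, P. H. Edelman and G. M. Ziegler, \emph{Hyperplane arrangements with a lattice of regions}, Discrete Comput. Geom. \textbf{5} (1990), 263--288.

\bibitem{BCMMM} S. Brenner, J. Cardinal, T. McConville, A. Merino and T. M\"utze, \emph{Combinatorial generation via permutation languages. VII. Supersolvable hyperplane arrangements}, arXiv:2507.14327.

\bibitem{CEL} M. Cuntz, S. Elia and J.-P. Labb\'e, \emph{Congruence normality of simplicial hyperplane arrangements via oriented matroids}, Ann. Comb. \textbf{26} (2022), 1--85.

\bibitem{DRS} J. A. De Loera, J. Rambau and F. Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem{Dy} M. Dyer, \emph{Groupoids, root systems and weak order I}, arXiv:1110.3217.

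\bibitem{Ed} P. H. Edelman, \emph{A partial order on the regions of $\real^n$ dissected by hyperplanes}, Trans. Amer. Math. Soc. \textbf{283} (1984), 617--631.

\bibitem{HLT} C. Hohlweg, C. Lange and H. Thomas, \emph{Permutahedra and generalized associahedra}, Adv. Math. \textbf{226} (2011), 608--640.

\bibitem{Lo} J.-L. Loday, \emph{Realization of the Stasheff polytope}, Arch. Math. \textbf{83} (2004), 267--278.

\bibitem{McM} P. McMullen, \emph{Weights on polytopes}, Discrete Comput. Geom. \textbf{15} (1996), 363--388.

\bibitem{PPR} A. Padrol, V. Pilaud and J. Ritter, \emph{Shard polytopes}, Int. Math. Res. Not. (2023), no. 9, 7686--7796; numbering as in arXiv:2007.01008.

\bibitem{Pil} V. Pilaud, \emph{Acyclic reorientation lattices and their lattice quotients}, arXiv:2111.12387.

\bibitem{PS} V. Pilaud and F. Santos, \emph{Quotientopes}, Bull. Lond. Math. Soc. \textbf{51} (2019), 406--420; numbering as in arXiv:1711.05353.

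\bibitem{PSZ} V. Pilaud, F. Santos and G. M. Ziegler, \emph{Celebrating Loday's associahedron}, arXiv:2305.08471.

\bibitem{Re03} N. Reading, \emph{Lattice and order properties of the poset of regions in a hyperplane arrangement}, Algebra Universalis \textbf{50} (2003), 179--205.

\bibitem{Re05} N. Reading, \emph{Lattice congruences, fans and Hopf algebras}, J. Combin. Theory Ser. A \textbf{110} (2005), 237--273.

\bibitem{Re16} N. Reading, \emph{Lattice theory of the poset of regions}, in: Lattice Theory: Special Topics and Applications, Vol. 2, Birkh\"auser, 2016, 399--487.

\end{thebibliography}

\end{document}
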